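# Perpetual Online Fairness with Bounded Envy

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible items arrive one at a time, for an unknown duration, and each must be given immediately and irrevocably to one of $n$ agents. If the input may react to the allocation, envy must grow like $\sqrt t$, and envy-freeness up to $c$ items (EF$c$) requires $c$ linear in $t$. If the input is arbitrary but fixed in advance, the best known bound on envy over the first $T$ rounds has order $\sqrt{n\log T}$. It comes from online discrepancy, where neither the growth in $T$ nor the factor $\sqrt n$ can be avoided.

We show that envy is subject to neither barrier. First, for values in $[0,1]$, we give a randomized online rule whose envy does not grow with time. On every fixed infinite input, with probability at least $1-\delta$, the envy stays below $C_n\log^2(2/\delta)$ *forever*, where $C_n$ depends only on $n$. The whole history is counted, and no item is discarded or reassigned. Second, for arbitrary nonnegative values, we give a fully online rule that, with probability at least $1-\delta$, maintains classical EF$c$ at every time $t$ with $c=O(\log^4(nt/\delta))$. For this notion, logarithmic growth is necessary.

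Both rules rest on one principle. Rounding errors accumulate between two agents only when their valuations differ, and the same differences create gains from trade that can be collected online.

## 1. Introduction

A food bank or a computing cluster hands out resources as they become available, and it has no final day on which accounts can be settled. Its allocation should therefore be fair after every round. Kahana, Segal-Halevi and Hazon (2026) call this *perpetual* fairness and ask how quickly the tolerated unfairness has to increase with time.

Against an adversary who sees each decision before choosing the next item, their answer is discouraging. Envy of order $\sqrt{t/n}$ is unavoidable, and classical EF$c$ needs $c=\lceil t/n\rceil$. They recover a time-independent threshold by discounting the past, and they leave weaker adversaries as an open direction.

We study the standard weaker model, the *oblivious* adversary. It knows the rule and chooses any sequence of items, but it does not see the rule's random choices.

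### 1.1 Motivating example: why waiting does not help the adversary

It may seem that a constant threshold is still impossible. An oblivious adversary can guess the next few decisions and play the adaptive strategy against its guess. Each attempt succeeds with positive probability, and there is time for infinitely many attempts. This argument does prove that online discrepancy is unbounded.

For envy, however, failed attempts cost the adversary something. If two agents agree on all values, then giving each item to the poorer agent keeps envy at most $1$. So an attack needs items on which they disagree, such as $(1,\frac12)$ and $(\frac12,1)$. Giving each of these to the agent who values it more leaves *both* agents preferring their own share. If a rule could collect such a surplus from every attack, later attacks would be less and less likely to succeed.

There are three difficulties. Disagreements may be arbitrarily small. They may appear only when items far apart in time are compared. Finally, some agents may agree forever while others do not, and those who agree earn no surplus against each other.

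### 1.2 Contributions

**Bounded envy forever (Section 5).** Let $\mathrm{Envy}^t$ be the largest envy between two agents after round $t$.

**Theorem 1 (Time-uniform envy).** *For every $n\ge2$ there are a constant $C_n$ and a randomized fully online rule such that, for every fixed infinite input with values in $[0,1]$ and every $c\ge0$,*
$$\Pr\Big[\sup_{t\ge1}\mathrm{Envy}^t>c\Big]\le C_n\exp\big(-\sqrt c/C_n\big).$$

In particular, the largest envy ever observed is almost surely finite, and its expectation is bounded uniformly over all inputs. The proof gives $C_n=2^{O(n^2)}$.

**Polylogarithmic classical EF$c$ (Section 6).** Our second result is for many agents and needs no bound on the values.

**Theorem 2 (Polylogarithmic perpetual fairness).** *Let $n\ge2$ and $\delta\in(0,\frac12]$. For each setting below there is a randomized fully online rule that, on every fixed input, has the stated property with probability at least $1-\delta$. Here $c_t=O(\log^4(nt/\delta))$, with an absolute constant.*

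*(a) For arbitrary nonnegative values, the allocation is $\mathrm{EF}c_t$ at every time $t$.*

*(b) For values in $[0,1]$ and all $s\le t$, the envy over rounds $s,\dots,t$ is at most $c_t$.*

**Consequences and limits (Section 7).** The guarantees transfer to proportionality and to public decisions. We also show that the failure probability in Theorem 1 cannot be zero, and that the thresholds in Theorem 2 must grow with $t$.

**Our techniques (informal).** Each rule has two layers. A deterministic layer tilts the equal split of each item and builds up a surplus for every ordered pair of agents. A randomized layer rounds the tilted shares. We match the two so that a pair whose rounding error has variance $V$ also has surplus proportional to $V$. An error of order $\sqrt V$ then matters only while $V$ is small.

## 2. Related Work

### 2.1 Online fair item allocation

Benadè et al. (2018) introduced online envy minimization and obtained terminal envy $\tilde O(\sqrt{T/n})$ against an adaptive adversary. Kahana et al. (2026) obtained this rate at every prefix, together with the lower bounds quoted above. Neoh and Teh (2026) rule out every constant-factor approximation of proportionality up to $k$ items against that adversary.

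For an oblivious adversary, Cohen, Teh and Wooldridge (2026) obtain $(1-\epsilon)$-approximate EF$c$ for the final allocation, with $c=O(\epsilon^{-1}\log(n/\delta))$. Theorem 2(a) has no multiplicative loss and covers all prefixes. Envy bounds independent of $T$ are known at the final time for i.i.d. values (Halpern et al., 2025), and at all prefixes when the whole input is given in advance (Manurangsi and Suksompong, 2026).

### 2.2 Online vector balancing

Against an oblivious adversary, Alweiss, Liu and Sawhney (2021) keep the prefix discrepancy of unit vectors logarithmic. Kulkarni, Reis and Rothvoss (2024) show that the optimum is $\Theta(\sqrt{\log T})$, already in dimension two, and Aden-Ali (2026) attains it in linear time.

Halpern et al. (2025) extend the upper bound to many colors, and hence to envy, at the cost of a factor $\sqrt n$. Their nearly matching lower bound for envy holds with inverse-polynomial probability, and they leave open whether one can do better with constant probability. Subgaussian estimates give constant envy at any *one* prescribed time. Theorem 1 gives it at all times simultaneously, which is impossible for discrepancy.

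A reduction to multicolor discrepancy cannot give Theorem 2 either. Making all bundles nearly equal for all $n$ agents can require error $\Omega(\sqrt n)$, even offline (Manurangsi and Meka, 2025).

### 2.3 Tools

Section 4 combines exponential weights with greedy choice against an inflated convex cost. The latter idea comes from online pricing with production costs (Blum et al., 2011; Huang and Kim, 2015). The interval version uses a weight floor in the spirit of Herbster and Warmuth (1998). Our trades are variants of the spherical scoring rule (see Gneiting and Raftery, 2007). We also use systematic sampling (Madow, 1949), the linear feedback of Alweiss et al. (2021), and leave-one-out stability (see Bousquet and Elisseeff, 2002).

### 2.4 Comparison summary

| Work | Adversary | Values | Guarantee |
|---|---|---|---|
| Kahana et al. | adaptive | $[0,1]$ | envy $\tilde\Theta(\sqrt{t/n})$ |
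| Kahana et al. | adaptive | arbitrary | EF$\lceil t/n\rceil$, tight |
| Halpern et al. | oblivious | $[0,1]$ | envy of order $\sqrt{n\log T}$ up to time $T$ |
| Cohen et al. | oblivious | arbitrary | approximate EF$c$ at the final time |
| Theorem 1 | oblivious | $[0,1]$ | envy $O_n(\log^2(2/\delta))$ at all times |
| Theorem 2 | oblivious | arbitrary | EF$c$ with $c=O(\log^4(nt/\delta))$ at all times |

## 3. Model

In round $t$ an item arrives, and its value $v_{i,t}\ge0$ to each agent $i\in[n]$ is revealed. Valuations are additive. The rule gives the item to one agent; $x_{j,t}\in\{0,1\}$ indicates whether this is $j$. Let $P_j^t$ be the bundle of $j$ after round $t$. For a set $W$ of rounds, put
$$\mathrm{Envy}_{i\to j}(W)=\sum_{s\in W}v_{i,s}(x_{j,s}-x_{i,s}),\qquad \mathrm{Envy}^t=\max_{i,j}\mathrm{Envy}_{i\to j}([t]).$$
The allocation at time $t$ is EF$c$ if for all $i,j$ there is $B\subseteq P_j^t$ with $|B|\le c$ and $v_i(P_j^t\setminus B)\le v_i(P_i^t)$.

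A rule is *fully online* if it uses neither the horizon nor future items. The input is fixed in advance, and all probabilities refer to the rule's coins. We allow exact real computation and make no claim about running time.

The *scale* of a number $v\in(0,1]$ is the integer $k\ge0$ with $2^{-k-1}<v\le2^{-k}$.

## 4. Generic Online Trading Rule

This section shows that gains visible in hindsight can be collected online, up to a constant factor.

Let $Q$ be a set of $m$ requirements. The rounds are divided into consecutive *windows*. In round $t$ the rule sees a linear map $G_t:\mathbb R^n\to\mathbb R^Q$ and picks a *tilt* $z_t\in[0,1]^n$. Requirement $q$ then gains $(G_tz_t)_q$, which may be negative. After the last round of a window $I$, the rule learns that $I$ has closed and receives targets $\Gamma^I_q\ge0$.

**Definition 3 (Certified targets).** The targets are *$R$-certified* if for each closed window $I$ there are $u_t\in[0,1]^n$, $t\in I$, such that for every $q$ the *load* $\Lambda_q=\sum_{t\in I}|(G_tu_t)_q|$ satisfies
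$$\sum_{t\in I}(G_tu_t)_q\ge\Gamma_q^I,\qquad \Lambda_q\le R,\qquad \Lambda_q^2\le R\,\Gamma^I_q.$$

**Lemma 4 (Collecting gains online).** *For $R$-certified targets there are deterministic online rules with the following guarantees.*

*(a) Suppose that windows have two rounds and that $|(G_tz)_q|\le R$ for all $z\in[0,1]^n$. Then for all $t$ and $q$,*
$$\sum_{s\le t}(G_sz_s)_q\ge\frac1{64}\sum_{I\subseteq[t]}\Gamma^I_q+\frac1{64R}\sum_{s\le t}(G_sz_s)_q^2-64R\ln m.$$

*(b) Suppose that there are at most $T$ rounds. Then for every interval $W$ and every $q$,*
$$\sum_{s\in W}(G_sz_s)_q\ge\frac1{64}\sum_{I\subseteq W}\Gamma^I_q-O(R\ln(2mT)).$$

*Proof.* Put $\lambda=1/(64R)$ and $\psi(x)=e^x-1-x$. The rule keeps weights $\phi_q$, initially $1$, that are fixed within each window. Summing over the rounds of the current window so far, let
$$g_q=\lambda\sum_s(G_sz_s)_q,\qquad l_q=\lambda\sum_s|(G_sz_s)_q|,$$
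$$A=\sum_q\phi_qg_q,\qquad B=\sum_q\phi_q\psi(4l_q).$$
The rule picks $z_t$ to maximize the resulting value of $A-B$. Since $z_t=0$ is available, $A\ge B$ always holds.

**Step 1 (comparison with the certificate).** In each round the rule could have played $u_t$. By convexity, extra load is most costly when added on top of the final load. These costs sum to at most the cost of adding all the extra load at once. So when the window closes,
$$A-B\ge\sum_q\phi_q\big[\lambda\Gamma^I_q-\psi(4l_q+4\lambda\Lambda_q)+\psi(4l_q)\big].$$
For $x\ge0$ and $y\in[0,1]$ we have
$$\psi(x+y)-\psi(x)=\psi(y)+(e^x-1)(e^y-1)\le y^2+2y(\psi(x)+x)\le4\psi(x)+2y^2.$$
Also $2(4\lambda\Lambda_q)^2\le\lambda\Gamma_q^I/2$. Hence $A+3B\ge\frac\lambda2\sum_q\phi_q\Gamma^I_q$, and so
$$A\ge\frac\lambda8\sum_q\phi_q\Gamma^I_q.\tag{1}$$

**Step 2 (the weights do not grow).** Let
$$\mu_q=\exp\big(-g_q+\min\{l_q,l_q^2\}+b_q\big),$$
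where $b_q=\lambda\Gamma_q^I/64$ once the window has closed, and $b_q=0$ before that. We use the following inequalities:

- $e^x\le1+x+\psi(|x|)$;
- $\psi(2l_q+b_q)\le\frac12\psi(4l_q)+\frac12\psi(2b_q)$;
- $l_q^2\le\frac18\psi(4l_q)$;
- $\frac12\psi(2b_q)\le b_q$, which holds because $\Gamma^I_q\le R$.

They give $\mu_q\le1-g_q+\frac58\psi(4l_q)+2b_q$. By $A\ge B$ and (1),
$$\sum_q\phi_q\mu_q\le\sum_q\phi_q-\tfrac38A+2\sum_q\phi_qb_q\le\sum_q\phi_q.\tag{2}$$

**Step 3 (the two rules).** For (a), update $\phi_q\leftarrow\phi_q\mu_q$ when a window closes. By (2), the product of all multipliers of $q$, including the current one, is at most $m$. Here $l_q\le1$, so $\min\{l_q,l_q^2\}\ge\lambda^2\sum_s(G_sz_s)_q^2$. Taking logarithms proves (a).

For (b), update $\phi_q\leftarrow\phi_q\mu_q+1$. Then $\phi_q\ge1$ and $\sum_q\phi_q\le m(T+1)$. So the product of the multipliers of $q$ over any consecutive windows is at most $m(T+1)$. This handles the windows inside $W$. At most two other windows meet $W$. In any window, (2) with $b=0$ gives $\psi(4l_q)\le B\le A\le\frac83m(T+1)$. Thus each of these two contributes at least $-O(R\ln(2mT))$. ∎

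## 5. Bounded Envy under Full History

This section proves Theorem 1. The letters $C$ and $\varepsilon$ denote positive constants that depend only on $n$ and may change from line to line. We replace $v_{i,t}$ by $\max\{v_{i,t},2^{-t}\}$. This changes each envy by at most $1$ and makes all values positive.

**Roadmap.** Each item travels down a binary tree whose leaves are the agents. Each branching keeps a single weighted error bounded with certainty. When the valuations at a branching have diverged enough, we replace its split by one along which they diverged. Every pair separated by the new split has just earned a surplus, which pays for the error that the split will cause.

### 5.1 Trades between two items

For rounds $s<t$, let $\omega_i(s,t)=\arctan(v_{i,t}/v_{i,s})$ and
$$\gamma_{ij}(s,t)=\sqrt{v_{i,s}^2+v_{i,t}^2}\,\big(1-\cos(\omega_i-\omega_j)\big)\ \ge\ \tfrac13v_{i,t}(\omega_i-\omega_j)^2.\tag{3}$$
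Take the ordered pairs of agents as requirements, with $(G_tz)_{ij}=v_{i,t}(z_i-z_j)$.

The targets $\gamma_{ij}(s,t)$ are $3$-certified for the window $\{s,t\}$. Indeed, give agent $j$ the tilts $u_j=(\cos\omega_j,\sin\omega_j)$, and write $v=(v_{i,s},v_{i,t})$. The pair $(i,j)$ gains exactly $\gamma_{ij}=\frac12\|v\|_2\|u_i-u_j\|_2^2$. Its load is at most $\|v\|_2\|u_i-u_j\|_2\le2$, so its squared load is at most $2\sqrt2\,\gamma_{ij}$.

### 5.2 Nodes, phases, and fractional shares

Everything in this subsection is a deterministic function of the input.

**Nodes.** A *node* $S$ of depth $d$ is a sequence $(X^0,k^0),\dots,(X^d,k^d)$, where $[n]=X^0\supsetneq\dots\supsetneq X^d$, $|X^d|\ge2$, and $0\le k^0\le\dots\le k^d$ are integers. Its agent set is $X^d$ and its scale is $k(S)=k^d$. Its children are its extensions by one pair. At most $n2^{n^2}(k+1)^n$ nodes have scale $k$, so
$$\sum_S2^{-k(S)}\le C.\tag{4}$$

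**Batches and phases.** A node receives rounds in consecutive *batches*, and it groups consecutive batches into *phases*. The first round of a batch or a phase $F$ is its *head* $h(F)$.

Round $t$ is sent, as a batch by itself, to the depth-zero node whose scale is that of $\max_iv_{i,t}$. When a node with agent set $X$ opens a phase $F$, it chooses a *split* of $X$ into nonempty sides $X_1,X_2$. For each side with $|X_b|\ge2$, the rounds of $F$ are forwarded as they arrive, as a single batch, to the child $(X_b,k')$. Here $k'$ is the scale of $\max_{i\in X_b}v_{i,h(F)}$.

Thus every round belongs to $n-1$ phases, whose splits form a binary tree on the agents. At the head of every batch of a node $S$, the largest value among the agents of $S$ has scale $k(S)$.

**Opening a phase.** Let $y_s$ be the fractional allocation of item $s$, defined below. A *link* of a phase $F$ is a pair of consecutive rounds of $F$. On the agents of its node, define the pseudometric
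$$\Delta_F(i,j)=\Big(\sum_{\text{links }(s,s')}\big(\omega_i(s,s')-\omega_j(s,s')\big)^2+\sum_{s\in F}(y_{i,s}-y_{j,s})^2\Big)^{1/2}.$$

The first batch of a node opens a phase with an arbitrary split. Suppose that a later batch with head $t$ begins while the current phase is $F$, with head $h$.

1. If $v_{i,t}/v_{i,h}\notin[\frac14,4]$ for some $i\in X$, open a new phase. Choose a split in which all separated agents satisfy $|\omega_i(h,t)-\omega_j(h,t)|\ge1/(5n)$.
2. Otherwise, if $\Delta_F(i,j)\ge1$ for some $i,j\in X$, open a new phase. Choose a split in which all separated agents satisfy $\Delta_F(i,j)\ge1/n$.
3. Otherwise, append the batch to $F$.

These splits exist. In case 1, the largest values at $h$ and at $t$ have the same scale. So some ratio $v_{i,t}/v_{i,h}$ exceeds $\frac12$ and some ratio is below $2$. The angles therefore span at least $\arctan4-\arctan2>\frac15$, and we cut at their largest gap. In case 2, the graph joining agents at distance less than $1/n$ is disconnected.

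Every phase $F$ satisfies, for all agents $i,j$ of its node and all $s\in F$,
$$4^{-n}\le v_{i,s}/v_{i,h(F)}\le4^n,\qquad \Delta_F(i,j)^2\le5n.\tag{5}$$
Both bounds follow by induction on the depth. Each level contributes a factor of at most $4$ to the ratio. Before the last batch is appended, $\Delta_F^2<1$. The connecting link adds less than $3$. The batch itself adds at most $1$ at depth zero, and otherwise at most the bound for the parent.

**Fractional shares.** Each node $S$ has two chains of rounds: all of its rounds, and the heads of its phases. On each chain $s_1,s_2,\dots$ it runs two copies of the rule of Lemma 4(a). One has windows $\{s_1,s_2\},\{s_3,s_4\},\dots$, and the other has windows $\{s_2,s_3\},\{s_4,s_5\},\dots$. Every copy uses the targets (3) for *all* pairs in $[n]$, and is given weight $2^{-k(S)}/(8n^2)$.

Let $z_t$ be the weighted sum of the tilts of the copies that act in round $t$. Their total weight is at most $1/(2n)$. Therefore
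$$y_{j,t}=\frac1n+z_{j,t}-\frac1n\sum_lz_{l,t}$$
is a probability vector with entries at least $1/(2n)$. The definition is not circular, since the phases of round $t$ depend on $y_s$ only for $s<t$.

Fix $i\ne j$. A phase *separates* them if they lie on opposite sides of its split. Each round belongs to exactly one such phase. Define
$$V(t)=\sum_{\substack{F\text{ separates }i,j\\h(F)\le t}}v_{i,h(F)}^2+\sum_{s\le t}v_{i,s}^2(y_{i,s}-y_{j,s})^2.$$

**Lemma 5 (Every split is paid for).** *For all $t$,*
$$\sum_{s\le t}v_{i,s}(y_{i,s}-y_{j,s})\ge\varepsilon V(t)-C.$$

*Proof.* Add the guarantees of Lemma 4(a) with the weights of the copies. Use (4) for the constant terms and Cauchy–Schwarz for the squares. The left side is then at least $\varepsilon Y(t)-C$, where
$$Y(t)=\sum_S2^{-k(S)}\sum_{(s,s')}\gamma_{ij}(s,s')+\sum_{s\le t}v_{i,s}^2(y_{i,s}-y_{j,s})^2.$$
The inner sum runs over consecutive pairs $s<s'\le t$ in either chain of $S$. It remains to show that $V(t)\le CY(t)+C$.

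Consider a separating phase with head $h'$ at a node of scale $k$, so that $v_{i,h'}\le2^{-k}$. The first phases of all nodes contribute at most $C$ to $V(t)$, by (4). Any other phase has a predecessor $F$, with head $h$.

In case 1, (3) gives $v_{i,h'}^2\le C2^{-k}\gamma_{ij}(h,h')$. In case 2, (5) gives $v_{i,h'}\le4^{n+1}v_{i,s}$ for all $s\in F$. Hence
$$v_{i,h'}^2\le n^2v_{i,h'}^2\Delta_F(i,j)^2\le C2^{-k}\sum_{\text{links of }F}\gamma_{ij}+C\sum_{s\in F}v_{i,s}^2(y_{i,s}-y_{j,s})^2.$$
Each phase has at most one successor, and each round lies in fewer than $n$ phases. Summing completes the proof. ∎

### 5.3 Rounding one split

Agents who never disagree earn no surplus, so their error must be bounded with certainty. The error must also lose its memory, since otherwise the input could be correlated with it.

**Lemma 6 (Splitter).** *Let $\eta\in(0,\frac12]$, $K=\lceil4/\eta^2\rceil$ and $L=K^2$. There is an online procedure that receives a fixed sequence of weights $\alpha_r\in[\eta,1]$ and targets $p_r\in[\eta,1-\eta]$, and outputs bits $\chi_r$. It works in blocks of $L$ inputs and draws one fresh random number per block. Let $D_r=\sum_{r'\le r}\alpha_{r'}(\chi_{r'}-p_{r'})$. For $r$ in block $b$:*

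1. *$|D_r|\le4K$ always;*
2. *$D_r$ has mean zero given blocks $1,\dots,b-2$;*
3. *each value of $\chi_r$ has probability at least $\eta/2$ given blocks $1,\dots,b-1$.*

*Proof.* Put $e_0=0$. In block $b$, use the corrected targets $p_r'=p_r-e_{b-1}/(L\alpha_r)$, and let $e_b=\sum_{r\text{ in block }b}\alpha_r(\chi_r-p_r')$. We maintain $|e_b|\le2K$, which ensures $|p_r'-p_r|\le\eta/2$.

Divide the inputs of the block into $K$ classes according to $\lceil K\alpha_r\rceil$, and draw $U$ uniformly from $[0,1)$. Let $\sigma_r$ be the sum of the corrected targets of the earlier inputs in the same block and class. Output
$$\chi_r=\lfloor U+\sigma_r+p'_r\rfloor-\lfloor U+\sigma_r\rfloor.$$
Given the earlier blocks, $\chi_r$ has mean $p_r'$. This proves property 3.

Within a class, partial sums of $\chi_r-p'_r$ have absolute value less than $1$. The weights of the class are within $1/K$ of a common number in $[0,1]$. So every partial sum of $\alpha_r(\chi_r-p_r')$ in the block has absolute value at most $K+L/K=2K$, as required.

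If $r$ is the $a$-th input of block $b$, then $D_r$ equals this partial sum plus $(1-a/L)e_{b-1}$. Properties 1 and 2 follow. ∎

**The allocation rule.** Every phase $F$ runs its own independent splitter, with $\eta=16^{-n}$. It fixes an *anchor* agent $a$ in its agent set $X$. If item $t$ reaches $F$, the splitter receives
$$\alpha_t^F=4^{-n}\frac{v_{a,t}}{v_{a,h(F)}},\qquad p_t^F=\frac{y_t(X_1)}{y_t(X)},\qquad\text{where }y_t(X)=\sum_{l\in X}y_{l,t}.$$
These inputs are admissible by (5) and $y_{l,t}\ge1/(2n)$. The item moves to side $X_1$ if the output is $1$, and to $X_2$ otherwise. It starts at depth zero and stops when its side is a single agent, who receives it.

A *round* belongs to $n-1$ phases, but its *item* reaches only those on one path. Once the coins at depths less than $d$ are fixed, all splitters at depth $d$ have fixed inputs and are independent.

**Lemma 7 (Short gaps).** *For any fixed set of $g$ rounds of a phase $F$, the probability that none of their items reaches $F$ is at most $Ce^{-\varepsilon g}$.*

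*Proof.* All $g$ items reach depth zero. Condition on the coins at depths less than $d$, and suppose that $g'$ of the items are still on their way to $F$. Select at least $g'/L$ of them, no two in the same block of the same depth-$d$ splitter. By property 3, the number that take the correct side stochastically dominates a binomial variable with success probability $\eta/2$. By Chernoff's bound, at least $\eta g'/(4L)$ items continue, except with probability $\exp(-\eta g'/(16L))$. Iterate over the fewer than $n$ depths. ∎

### 5.4 Bounding the rounding error

For the fixed pair $i,j$, let
$$N(t)=\sum_{s\le t}v_{i,s}\big[(x_{j,s}-y_{j,s})-(x_{i,s}-y_{i,s})\big].$$

**Lemma 8 (Error in terms of $V$).** *For every integer $m\ge0$ and every $c\ge0$,*
$$\Pr\Big[\sup_{t:\,V(t)\le4^m}N(t)>c\Big]\le C\exp(-\varepsilon c2^{-m}).$$

*Proof.* **Step 1 (decomposition by depth).** Let $\nu_s^F$ be the splitter's output minus $p_s^F$ if item $s$ reaches $F$, and $0$ otherwise. Telescoping $\mathbf 1[s\text{ reaches }X]\,y_{l,s}/y_s(X)$ along the path to agent $l$ gives
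$$x_{l,s}-y_{l,s}=\sum_F\pm\frac{y_{l,s}}{y_s(E)}\,\nu_s^F.$$
Here $F$ runs over the phases on that path, and $E$ is the side of $F$ that contains $l$. The sign is $+$ exactly when $E=X_1$.

Hence $N$ is a sum of at most $3n$ processes of the form $\sum_s\theta_s\alpha_s^{F(s)}\nu_s^{F(s)}$, with deterministic coefficients $\theta_s$. There are three for each depth $d$. We list them and group their rounds into *runs*.

- *The common process* uses the rounds in which a depth-$d$ phase $F(s)$ has $i$ and $j$ on the same side $E$. Each round is a run by itself, and
$$\theta_s=\pm\frac{v_{i,s}(y_{j,s}-y_{i,s})}{\alpha_s^{F(s)}y_s(E)}.$$
- *The process of $l\in\{i,j\}$* uses the rounds in which $i,j$ are separated at depth at most $d$ and the path to $l$ has a depth-$d$ phase $F(s)$. Its runs are separating phases, and
$$\theta_s=\pm\frac{v_{i,s}}{\alpha_s^{F(s)}}\cdot\frac{y_{l,s}}{y_s(E)}.$$

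Phases are forwarded as single batches. So within a run, $F(s)$, $E$ and the sign are constant, and the run consists of consecutive rounds of $F(s)$. It suffices to prove the bound for one process.

**Step 2 (coefficients vary little).** In the common process, $\theta_s^2\le Cv_{i,s}^2(y_{i,s}-y_{j,s})^2$. In the other processes, we claim that each run $F$ satisfies
$$\sup_{s\in F}\theta_s^2+\sum_{\text{links }(s,s')\text{ of }F}(\theta_s-\theta_{s'})^2\le Cv_{i,h(F)}^2.\tag{6}$$

The first factor of $\theta_s$ is at most $Cv_{i,h(F)}$. Across a link it is multiplied by $\tan\omega_i/\tan\omega_a$, where $a$ is the anchor of $F(s)$. Both $i$ and $a$ are agents of the node of $F$, so both tangents lie in $[16^{-n},16^n]$. The factor therefore changes by at most $Cv_{i,h(F)}|\omega_i-\omega_a|$.

The second factor is at most $1$, and it differs from $1/|E|$ by at most $C\sum_{l'\in E}|y_{l,s}-y_{l',s}|$. Now (6) follows from the bound on $\Delta_F$ in (5).

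**Step 3 (summation by parts).** Condition on all coins at depths less than $d$. Let $s_1<s_2<\cdots$ be the rounds of one run whose items reach $F(s)$. They are consecutive inputs $r+1,r+2,\dots$ of its splitter. The first $b$ of them contribute
$$-\theta_{s_1}D_r+\sum_{a=1}^b(\theta_{s_a}-\theta_{s_{a+1}})D_{r+a}+\theta_{s_{b+1}}D_{r+b},\tag{7}$$
where we put $\theta_{s_{a+1}}=0$ if $s_a$ is the last such round.

The final term of (7) is present only for a run that has begun and not ended. At any time each node $S$ has at most one such phase, and its term has absolute value at most $C2^{-k(S)}$. By (4), these terms total at most $C$.

List all the other terms of all runs in order of time. Each is a fixed coefficient times some $D_r$. For each splitter the indices $r$ are nondecreasing, and each index occurs at most twice. Deal the terms of each splitter cyclically into $4L$ piles, shared by all splitters. Successive terms of one splitter in one pile are then at least two blocks apart. By Lemma 6 and independence, each pile is a martingale difference sequence.

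Let $\Sigma$ be the sum of the squared coefficients over the runs that begin while $V\le4^m$. By the maximal form of Azuma's inequality, the conditional probability that the listed terms ever sum to more than $c$ while $V\le4^m$ is at most $C\exp(-\varepsilon c^2/\Sigma)$.

**Step 4 (removing the conditioning).** For a link $e$ of a run, let $g_e$ be the number of links between the two successive rounds $s_a,s_{a+1}$ that enclose it. Put $g_e=0$ if there are no such rounds. By Cauchy–Schwarz,
$$\sum_{a:\,s_{a+1}\text{ exists}}(\theta_{s_a}-\theta_{s_{a+1}})^2\le\sum_{e=(s,s')}g_e(\theta_s-\theta_{s'})^2.$$
If $g_e>2g$, then the items of the $g$ rounds on one side of $e$ all miss $F(s)$. So Lemma 7 gives $\mathbb E\,e^{\varepsilon g_e}\le C$.

By Step 2, $\Sigma$ is at most a nonnegative deterministic combination of the constant $1$ and the variables $g_e$, with total weight at most $C4^m$. Jensen's inequality gives $\mathbb E\exp(\varepsilon\Sigma4^{-m})\le C$, with no independence needed. Thus $\Sigma\le c2^m$ except with probability $C\exp(-\varepsilon c2^{-m})$. Combining this with Step 3 proves the lemma. ∎

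*Proof of Theorem 1.* By Lemma 5,
$$\mathrm{Envy}_{i\to j}([t])\le N(t)-\varepsilon V(t)+C.$$
Suppose that this envy exceeds $c$, and let $m\ge0$ be the least integer with $V(t)\le4^m$. Then $N(t)>c+\varepsilon4^m-C$. By Lemma 8, the probability that this ever happens is at most
$$\sum_{m\ge0}C\exp\big(-\varepsilon(c2^{-m}+2^m)\big)\le Ce^{-\varepsilon\sqrt c},$$
because $c2^{-m}+2^m\ge\sqrt c+2^{m-1}$. A union bound over the pairs completes the proof. ∎

## 6. Polylogarithmic Envy and Classical EF$c$

Constants in this section are absolute. We first assume a known horizon $T=2^H\ge2$ and values in $[0,1]$. Put $\ell=\lceil\log_2(nT/\delta)\rceil\ge H+2$. We replace each value $v$ by $\max\{v,1/T\}$, which changes each envy by at most $1$.

**Roadmap.** Balancing a bundle for all $n$ observers would cost $\sqrt n$. We therefore balance each bundle only on features of its *owner's* values. This also controls the error seen by agent $i$, to the extent that those features predict $v_i$. We show that any failure of prediction is matched by gains from trade.

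### 6.1 Trades between the halves of an interval

Let $S\subseteq[T]$ contain each round independently with probability $1/n$. This sample serves only to define certain expectations. For a dyadic interval $J\subseteq[T]$, put
$$M_j(J)=\Big(\sum_{t\in S\cap J}v_{j,t}^\ell\Big)^{1/\ell}\le2.$$

Let $I$ be a dyadic interval that meets $S$ and has halves $J_1,J_2$. Write $\mathbf M_j=(M_j(J_1),M_j(J_2))$ and $\mathbf e_j=\mathbf M_j/\|\mathbf M_j\|_2$. Define
$$u_{j,t}=\mathbf e_{j,b}\,\big(v_{j,t}/M_j(J_b)\big)^{\ell-1}\qquad(t\in S\cap J_b),$$
and $u_{j,t}=0$ elsewhere. If $I$ misses $S$, put $u=0$. Let
$$\gamma^I_{ij}=\sum_tv_{i,t}(u_{i,t}-u_{j,t}),\qquad\Gamma_{ij}^I=\mathbb E_S\,\gamma_{ij}^I,\qquad\Gamma_{ij}(W)=\sum_{I\subseteq W}\Gamma^I_{ij}.$$

**Lemma 9 (Certified interval trades).** *If $I$ meets $S$, then*
$$\gamma^I_{ij}\ge\tfrac12\|\mathbf M_i\|_2\,\|\mathbf e_i-\mathbf e_j\|_2^2.\tag{8}$$
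*The targets $\Gamma^I_{ij}$ are $18\ell$-certified for the maps $(G_tz)_{ij}=v_{i,t}(z_i-z_j)/n$.*

*Proof.* Let $p=\ell/(\ell-1)\le2$. Let $\mathcal U$ be the set of nonnegative vectors $u$ supported on $S\cap I$ with $\|u|_{J_1}\|_p^2+\|u|_{J_2}\|_p^2\le1$. We have $\|u_j|_{J_b}\|_p=\mathbf e_{j,b}$, so $u_j\in\mathcal U$.

By Hölder and Cauchy–Schwarz, $u_i$ maximizes $\langle v_i,\cdot\rangle$ over $\mathcal U$, with value $\|\mathbf M_i\|_2\le3$. Hölder also gives $\langle v_i,u_j\rangle\le\langle\mathbf M_i,\mathbf e_j\rangle$, which proves (8).

Since $p\le2$, the coordinatewise mean $((u_i^p+u_j^p)/2)^{1/p}$ belongs to $\mathcal U$. The two-point inequality of Bonami (1970) states that, for $1\le p\le2$ and $|x|\le1$,
$$\Big(\frac{(1+x)^p+(1-x)^p}2\Big)^{1/p}\ge\sqrt{1+(p-1)x^2}.$$
The right side is at least $1+x^2/(3\ell)$. Hence, for $a,b\ge0$ and with $0/0=0$,
$$\Big(\frac{a^p+b^p}2\Big)^{1/p}\ge\frac{a+b}2+\frac{(a-b)^2}{6\ell(a+b)}.$$
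The optimality of $u_i$ now gives
$$\sum_tv_{i,t}\frac{(u_{i,t}-u_{j,t})^2}{u_{i,t}+u_{j,t}}\le3\ell\gamma^I_{ij}.$$
Also $\langle v_i,u_i+u_j\rangle\le6$. So $\Lambda=\sum_tv_{i,t}|u_{i,t}-u_{j,t}|$ satisfies $\Lambda\le6$ and, by Cauchy–Schwarz, $\Lambda^2\le18\ell\gamma_{ij}^I$.

Use $n\,\mathbb E_Su_{j,t}$ as the certificate. It lies in $[0,1]$, because $u_{j,t}\le\mathbf 1[t\in S]$. Its gain is $\Gamma^I_{ij}$, and its load is at most $\mathbb E_S\Lambda$. Jensen's inequality completes the proof. ∎

For each $h\in[H]$, run the rule of Lemma 4(b) with the dyadic intervals of length $2^h$ as windows. Let $z_t$ be the average of the $H$ tilts. Then for every interval $W$ and all $i,j$,
$$\frac1n\sum_{t\in W}v_{i,t}(z_{i,t}-z_{j,t})\ge\frac{\Gamma_{ij}(W)}{64\ell}-O(\ell^2).\tag{9}$$

### 6.2 Small gains imply a good prediction

The *feature vector* $a_{j,t}$ has one coordinate for each dyadic interval $J$ and each scale $k\le H$. This coordinate equals $2^kv_{j,t}$ if $t\in J$ and $v_{j,t}$ has scale $k$, and is $0$ otherwise. The vector is known in round $t$, and $\|a_{j,t}\|_2^2\le\ell$.

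**Lemma 10 (Linear prediction).** *For all agents $i,j$, possibly equal, and every interval $W$, there are vectors $\theta$ and $r$ such that*
$$v_{i,t}\mathbf 1[t\in W]=\langle\theta,a_{j,t}\rangle+r_t\quad(t\in[T]),\qquad \tfrac1n\|r\|_2^2+\ell\|\theta\|_2^2=O\big(\ell^2+\ell\,\Gamma_{ij}(W)\big).$$

*Proof.* Write $f_t=v_{i,t}\mathbf 1[t\in W]$ and $a_t=a_{j,t}$.

**Step 1 (an exact fit on the sample).** Fix $S$. For each dyadic $J\subseteq W$ that meets $S$, define $\kappa_J$ as follows. If $J$ is maximal in $W$, let $\kappa_J=M_i(J)\le2$; there are at most $2\ell$ such intervals. Otherwise let $I$ be its parent, and put
$$\kappa_J=M_i(J)-\frac{M_i(I)}{M_j(I)}M_j(J).$$
The ratios $M_i/M_j$ telescope, so for all $t\in S$,
$$f_t=\sum_{J:\,t\in J\subseteq W}\kappa_J\,\frac{v_{j,t}}{M_j(J)}.$$

In the non-maximal case, $\kappa_J$ is a coordinate of
$$\|\mathbf M_i\|_2\Big(\mathbf e_i-\frac{\|\mathbf e_i\|_\ell}{\|\mathbf e_j\|_\ell}\mathbf e_j\Big).$$
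By the triangle inequality, this vector has $\ell$-norm at most $2\|\mathbf M_i\|_2\|\mathbf e_i-\mathbf e_j\|_2$. So (8) gives $\kappa_J^2\le24\gamma^I_{ij}$.

Let the $(J,k)$ coordinate of $\theta_S$ be $\kappa_J2^{-k}/M_j(J)$ when $2^{-k}<2M_j(J)$, and let all other coordinates be $0$. Every $t\in S\cap J$ has $v_{j,t}\le M_j(J)$, so its scale meets this condition. Hence $\langle\theta_S,a_t\rangle=f_t$ on $S$. Summing a geometric series,
$$\|\theta_S\|_2^2\le6\sum_J\kappa_J^2\le48\ell+288\sum_{I\subseteq W}\gamma_{ij}^I.\tag{10}$$

**Step 2 (from the sample to all rounds).** Let $\hat\theta_S$ minimize $\sum_{t\in S}(f_t-\langle\theta,a_t\rangle)^2+\ell\|\theta\|_2^2$, and let $r_t(S)=f_t-\langle\hat\theta_S,a_t\rangle$. For $t\notin S$, the Sherman–Morrison formula gives
$$r_t(S)=\Big(1+a_t^\top\big(\ell\,\mathrm{Id}+\textstyle\sum_{s\in S}a_sa_s^\top\big)^{-1}a_t\Big)\,r_t(S\cup\{t\}).$$
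The factor is at most $2$. Therefore
$$\tfrac1n\mathbb E\,r_t(S)^2\le\tfrac4n\mathbb E\,r_t(S\cup\{t\})^2=4\,\mathbb E\big[\mathbf 1[t\in S]\,r_t(S)^2\big].$$
Sum over $t$, and compare $\hat\theta_S$ with $\theta_S$:
$$\mathbb E\Big[\tfrac1n\|r(S)\|_2^2+\ell\|\hat\theta_S\|_2^2\Big]\le4\,\mathbb E\Big[\sum_{t\in S}r_t(S)^2+\ell\|\hat\theta_S\|_2^2\Big]\le4\ell\,\mathbb E\|\theta_S\|_2^2.$$
By (10), some $S$ yields the required vectors. ∎

### 6.3 The allocation rule

Let $\beta=1/(C_1n\ell^2)$, where $C_1$ is a large absolute constant. Each agent has a state vector $w_{j,t}$, with $w_{j,0}=0$. In round $t$, put
$$b_{j,t}=-\beta\langle w_{j,t-1},a_{j,t}\rangle,\qquad\pi_{j,t}=\tau_t+\frac{z_{j,t}}{16n}+b_{j,t},$$
where $\tau_t$ makes the $\pi_{j,t}$ sum to $1$. Give the item to $j$ with probability $\pi_{j,t}$, and set
$$\xi_{j,t}=x_{j,t}-\pi_{j,t},\qquad\nu_{j,t}=\xi_{j,t}+b_{j,t},\qquad w_{j,t}=w_{j,t-1}+\nu_{j,t}a_{j,t}.$$

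If some $|b_{j,t}|$ exceeds $1/(32n)$, the rule *fails* and allocates uniformly from that round on. For the analysis we then continue the recursion with $\xi_{j,t}=0$. In all cases, every allocation probability is within $1/(8n)$ of $1/n$.

We use the following consequence of Freedman's inequality (Freedman, 1975). If $\xi_t$ are martingale differences with $|\xi_t|\le1$ and conditional variance at most $2/n$, then for any fixed vector $f$,
$$\Big|\sum_tf_t\xi_t\Big|=O\Big(\sqrt{\ell/n}\,\|f\|_2+\ell\|f\|_\infty\Big)\quad\text{with probability at least }1-8^{-\ell}.\tag{11}$$

**Proposition 11 (Known horizon).** *With probability at least $1-\delta$, we have $\mathrm{Envy}_{i\to j}(W)=O(\ell^4)$ for all $i,j$ and all intervals $W\subseteq[T]$.*

*Proof.* **Step 1 (an energy inequality).** Fix $j$ and drop it from the notation. The recursion makes $w$ and $\nu$ deterministic linear functions of $\xi$. For any real sequence $\xi$, since $\beta\ell\le\frac12$,
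$$\beta\|w_t\|_2^2-\beta\|w_{t-1}\|_2^2=2\nu_t(\xi_t-\nu_t)+\beta\nu_t^2\|a_t\|_2^2\le2\xi_t^2-\nu_t^2.\tag{12}$$

For fixed $\theta$, $r$ and $t$, write $\langle\theta,w_t\rangle+\sum_{s\le t}r_s\nu_s=\sum_sf_s\xi_s$. We claim that
$$\|f\|_2^2\le2\big(\|\theta\|_2^2/\beta+\|r\|_2^2\big),\qquad|f_s|\le|r_s|+\big(\ell\|\theta\|_2^2+\beta\ell\|r\|_2^2\big)^{1/2}.\tag{13}$$
The first bound follows by summing (12) and applying Cauchy–Schwarz. For the second, let $\xi$ be the $s$-th unit vector. Then $\nu_s=1$ and $w_s=a_s$, and (12) gives $\beta\|w_t\|_2^2+\sum_{s<s'\le t}\nu_{s'}^2\le\beta\ell$. Apply Cauchy–Schwarz again.

We now invoke (11) at most $2n^2T^2$ times. All these bounds hold together with probability at least $1-\delta$.

**Step 2 (the rule does not fail).** Take $\theta=a_{j,t}$ and $r=0$ at time $t-1$. By (11) and (13), $|\langle w_{j,t-1},a_{j,t}\rangle|=O(\sqrt{C_1}\,\ell^2)$. For $C_1$ large enough, this gives $|b_{j,t}|\le1/(32n)$ for all $j$ and $t$.

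**Step 3 (surplus beats error).** Take $\theta$ and $r$ from Lemma 10, and let $Y=\frac1n\|r\|_2^2+\ell\|\theta\|_2^2$. Then
$$\sum_{t\in W}v_{i,t}\nu_{j,t}=\langle\theta,w_{j,T}\rangle+\sum_tr_t\nu_{j,t}.$$
Since $|r_t|\le1+\sqrt Y$, (13) gives $\|f\|_2^2=O(n\ell Y)$ and $\|f\|_\infty\le1+2\sqrt Y$. By (11),
$$\Big|\sum_{t\in W}v_{i,t}\nu_{j,t}\Big|=O\big(\ell+\ell\sqrt Y\big)=O\Big(\ell^2+\ell^{3/2}\sqrt{\Gamma_{ij}(W)}\Big).$$
This includes the case $j=i$, where $\Gamma_{ii}(W)=0$.

We have $x_{j,t}=\tau_t+z_{j,t}/(16n)+\nu_{j,t}$, and $\tau_t$ cancels in every envy. By (9),
$$\mathrm{Envy}_{i\to j}(W)\le O\Big(\ell^2+\ell^{3/2}\sqrt{\Gamma_{ij}(W)}\Big)-\frac{\Gamma_{ij}(W)}{1024\,\ell}=O(\ell^4).\qquad∎$$

### 6.4 Unknown scales and unknown horizon

**Lemma 12 (From intervals to classical EF$c$).** *For arbitrary nonnegative values and a known horizon $T$, some online rule keeps all prefixes $\mathrm{EF}c$ with $c=O(\ell^4)$, with probability at least $1-2\delta$.*

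*Proof.* Let $E=O(\ell^4)$ be an integer that exceeds both the bound in Proposition 11 and a large multiple of $\ell$. Put $K=4nE$. Let $\rho_{i,t}$ be the $K$-th largest of $v_{i,1},\dots,v_{i,t}$, or $0$ if $t<K$. Run the rule of Section 6.3 on the values $\min\{1,v_{i,t}/\rho_{i,t}\}$, taken to be $0$ when $\rho_{i,t}=0$.

Fix $i$ and $t$, and drop $i$ from $v$ and $\rho$. Since $\rho_s$ is nondecreasing, it is a nonnegative combination of indicators of suffixes of $[t]$, with total weight $\rho_t$. So Proposition 11 gives
$$\sum_{s\le t}\min\{v_s,\rho_s\}(x_{j,s}-x_{i,s})\le E\rho_t.\tag{14}$$

Let $\bar v_s=\min\{v_s,\rho_t\}$. For $s\le t$,
$$\bar v_s-\min\{v_s,\rho_s\}=\int_0^{\rho_t}\mathbf 1[\rho_s\le h<v_s]\,dh.$$
For each $h$, fewer than $K$ rounds satisfy $\rho_s\le h<v_s$. So these differences equal $\rho_tf_s$ for a vector $f\in[0,1]^t$ with $\sum_sf_s\le K$.

For any such fixed vector, (11) and the bounds on the allocation probabilities give, with probability at least $1-8^{-\ell}$,
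$$\Big|\sum_sf_s\big(x_{j,s}-\tfrac1n\big)\Big|\le\tfrac E2+O\big(\sqrt{\ell E}+\ell\big)\le E.\tag{15}$$
Apply (15) to $f$, and also to the indicator of the $\min\{t,K\}$ items most valuable to $i$. Over all $i,j,t$, the total failure probability is at most $\delta$.

If $t<K$, then $|P_j^t|\le5E$, and we remove the whole bundle. Otherwise let $B$ consist of those of the top $K$ items that lie in $P_j^t$. Then $3E\le|B|\le5E$. By (14) and (15),
$$v(P_j^t\setminus B)=\bar v(P_j^t)-|B|\rho_t\le\bar v(P_i^t)+(3E-|B|)\rho_t\le v(P_i^t).\qquad∎$$

*Proof of Theorem 2.* Divide time into stages $k=0,1,\dots$ of length $2^{H_k}$, where $H_k=2^k\lceil\log_2(n/\delta)\rceil$. In stage $k$, start afresh with failure parameter $2^{-k-2}\delta$. Use Lemma 12 for part (a) and Proposition 11 for part (b). All stages succeed with probability at least $1-\delta$.

The bound for stage $k$ is $O(H_k^4)$. Both envy and the number of removed items add across stages, and the sum is geometric. If round $t$ lies in stage $k\ge1$, then $H_k\le2\log_2t$. Thus $c_t=O(\log^4(nt/\delta))$. ∎

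## 7. Applications and Limits

### 7.1 Proportionality, public decisions, and memory

An agent's proportionality deficit is the average of her envy toward all $n$ agents, herself included. So the bounds of Theorems 1 and 2(b) hold for this deficit as well. Similarly, EF$c$ implies proportionality up to $c$ items, by comparing with the agent's most valued bundle.

In public decision-making with values in $[0,1]$, let $v_{i,t}$ be the value to $i$ of her favorite outcome in round $t$. Run the rule of Theorem 1 and implement the recipient's favorite outcome. Agent $i$ obtains utility at least $v_i(P_i^t)$. Her shortfall from $\frac1n\sum_{s\le t}v_{i,s}$ therefore obeys the same time-uniform bound.

Finally, suppose that past rounds are discounted by weights in $[0,1]$ that do not increase with age. Discounted envy is then a nonnegative combination of interval envies, with total weight at most $1$. So a single run of the rule in Theorem 2(b) is fair for every memory function and every hard window at once.

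### 7.2 The limits of randomization

Kahana et al. (2026) construct two deterministic adaptive strategies, each of which succeeds against every sequence of recipients. The first violates EF$c$ after $nc+1$ rounds. The second uses values in $[0,1]$ and, for $c\ge1$, forces a proportionality deficit above $c$ within $4900nc^2$ rounds. The standard guessing argument, also used by Kulkarni et al. (2024) and Halpern et al. (2025), turns these into fixed inputs.

**Proposition 13 (Oblivious lower bounds).** *Fix a randomized online rule and an integer $c\ge1$. Let $t_1=nc+1$ and $t_2=4900nc^2$. Each of the following holds on some fixed input.*

1. *With probability at least $\frac12$, one of the first $t_1n^{t_1}$ prefixes is not $\mathrm{EF}c$.*
2. *Values lie in $[0,1]$, and $\sup_t\mathrm{Envy}^t>c$ with probability at least $n^{-t_2}$.*
3. *Values lie in $[0,1]$, and with probability at least $\frac12$ some interval within the first $t_2n^{t_2}$ rounds has envy above $c$.*

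*Proof.* In a *trial* of length $t_b$, guess the recipients independently and uniformly, and present the items that strategy $b$ would play against the guesses. The guess for a round is independent of everything the rule has seen when it decides that round. So all guesses are correct with probability $n^{-t_b}$, whatever happened in earlier trials. Among $n^{t_b}$ trials, one succeeds with probability at least $1-1/e$.

One trial of the second strategy gives statement 2, and repeated trials give statement 3. The first strategy has finitely many histories, so its violations of EF$c$ have a common positive margin. Rescale each trial so that this margin exceeds every agent's total value for all earlier items. A successful trial then violates EF$c$ for the whole prefix. In each case, averaging over the guesses yields a fixed input. ∎

Thus, for fixed $n$ and constant failure probability, perpetual classical EF$c$ needs $c=\Omega(\log T)$, and fairness on all intervals needs a threshold of $\Omega(\sqrt{\log T})$. Full-history envy with bounded values, by contrast, needs no growth at all.

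## 8. Conclusions and Future Work

When the input does not react to the rule's coins, envy can be kept bounded forever without discounting the past. Counting the full history is in fact what makes this possible, since surplus earned earlier protects against later bad luck. The same matching of rounding error with gains from trade gives classical EF$c$ with $c$ polylogarithmic in both time and the number of agents.

Three questions remain open.

- *One rule for both guarantees.* Our constant $C_n$ is $2^{O(n^2)}$. Can envy be kept below $\mathrm{polylog}(n/\delta)$ forever?
- *The tail of the largest envy.* For fixed $n$, the optimal threshold lies between $\Omega(\sqrt{\log(1/\delta)})$ and $O(\log^2(1/\delta))$.
- *The exponent for classical EF$c$.* For fixed $n$, the results here place it between $1$ and $4$.
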